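\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\cont{\mathfrak{c}}
\newcommand\du[1]{\widehat{#1}}
\newcommand\gen[1]{\langle #1\rangle}

\title[Reflexive and strongly reflexive pro-Lie groups]{Reflexive and strongly reflexive pro-Lie groups with a countable network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that an abelian pro-Lie group $G$ with a countable network is reflexive if and only if all its countable Hausdorff quotients are discrete, and strongly reflexive if and only if the same holds for every closed subgroup of $G$. This answers, for groups with a countable network, Questions 3 and 4 from [K.\,H.~Hofmann, S.\,A.~Morris, {\em Pro-Lie groups: a survey with open problems\/}, Axioms 4 (2015), 294--312]. Within this class we compute all second duals, list the strongly reflexive torsion groups, and list the groups $G$ for which $G\times\du G$ is strongly reflexive. The latter form a class of reflexive groups that is closed under finite products, closed subgroups, quotients and duals, and that properly contains the second countable locally compact abelian groups. In particular, a self-dual strongly reflexive group need not be locally compact.
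\end{abstract}
\maketitle

\section{Introduction}

All groups in this paper are abelian, and all topological groups, including quotients, are Hausdorff. Let $\T=\R/\Z$. The {\em dual\/} $\du G$ of a topological group $G$ consists of its {\em characters\/}, that is, the continuous homomorphisms $G\to\T$, and carries the compact-open topology. The group $G$ is {\em reflexive\/} if the evaluation map $\alpha_G:G\to\du{\du G}$ is a topological isomorphism. It is {\em strongly reflexive\/} if all closed subgroups and all quotients of $G$ and of $\du G$ are reflexive.

Locally compact groups are strongly reflexive by the Pontryagin--van Kampen theorem. This was extended to countable products of lines and circles by Brown, Higgins and Morris \cite{BHM}, and to \v Cech-complete nuclear groups by Banaszczyk \cite{Ban} and Au\ss enhofer \cite{Au}; see the survey \cite{CDM}.

A {\em pro-Lie\/} group is a closed subgroup of a product of finite-dimensional Lie groups. It is {\em prodiscrete\/} if the factors can be taken discrete. Hofmann and Morris \cite[Questions 3 and 4]{HM} ask which pro-Lie groups are reflexive, and which have all their closed subgroups and quotients reflexive. The difficulty lies in non-metrizable prodiscrete groups. Non-reflexive ones appear in \cite[17.11]{Ban} and \cite{GRT}, and Au\ss enhofer \cite{Au2} found a non-reflexive quotient of $\Z^\cont$. Ferrer, Hern\'andez and Shakhmatov \cite{FHS} showed that the countable non-discrete prodiscrete group $\mathrm{Hom}(\Z^\N,\Z)$ has a discrete second dual.

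We answer both questions for {\em cosmic\/} groups, that is, groups with a countable network. (A {\em network\/} is a family of sets such that every open set is a union of some of them.) Countable groups and separable metrizable groups are cosmic, and the property is preserved by subgroups, quotients, countable products and countable direct sums. It turns out that the phenomenon found in \cite{FHS} is the only obstruction: a cosmic pro-Lie group is reflexive unless it has a countable non-discrete quotient, and it is strongly reflexive unless one of its closed subgroups has such a quotient. The main work is to show that reflexivity of the closed subgroups forces reflexivity of the quotients. These criteria fail without a countability assumption, and we do not settle the two questions for arbitrary pro-Lie groups.

The extensions of duality in \cite{BHM,Ban,Au} pair a class of groups with a different, dual class. The two cannot be merged, since the self-dual group $\R^\N\times\R^{(\N)}$ is not strongly reflexive \cite[17.7]{Ban}. One might therefore expect that $G\times\du G$ is strongly reflexive only for locally compact $G$. We show that this is false, and we find all exceptions among cosmic pro-Lie groups. One of them is the self-dual group $\Q_p^\N\times\Q_p^{(\N)}$. We know of no earlier self-dual strongly reflexive group that is not locally compact.

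Several of our tools have predecessors. Claim \ref{c:polar} adapts the computation of the second dual in \cite{FHS}. Proposition \ref{p:open} is an open mapping theorem in the manner of De Wilde's theorem for webbed spaces. Diagonal subgroups in ``product times sum'' go back to examples of K\"othe and Grothendieck for locally convex spaces. Claim \ref{c:select} uses Landau's observation on tournaments \cite{Lan}, much as it is used for selective sets in complexity theory. The duality of modules behind Theorem \ref{t:self} is due to Kaplansky \cite{Kky}.

\section{Cosmic pro-Lie groups and their characters}

A {\em section\/} of $G$ is a group $H/L$, where $L\subseteq H$ are closed subgroups of $G$. We write $H^\perp$ for the annihilator of $H$, $G_0$ for the identity component of $G$, and $\|t\|$ for the distance from $t\in\T$ to $0$. A sequence is {\em null\/} if it converges to $0$. For subgroups, $M_k\to0$ means that the $M_k$ decrease and that every neighbourhood of $0$ contains one of them. A map is {\em compact-covering\/} if every compact subset of its codomain lies in the image of a compact set. Countable direct sums carry the box topology. A {\em $k_\omega$-group\/} is a group that is a $k$-space and has a cofinal sequence of compact sets.

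A group is {\em linear\/} if its open subgroups form a base at $0$; the prodiscrete groups are the complete linear ones. A linear group is {\em periodic\/} if its discrete quotients are torsion groups. Let $X$ be periodic and prodiscrete. Then each compact subset of $X$ lies in a compact subgroup. Moreover, $X$ is a topological module over $\prod_p\Z_p$, where $\Z_p$ is the ring of $p$-adic integers. Closed subgroups are submodules, and continuous homomorphisms between such groups are module maps. For a set $A$ of primes, $x\mapsto x^{(A)}$ denotes the projection of $X$ onto its $A$-primary part $X^{(A)}$. We have $x^{(p)}\to0$ and $x=\sum_px^{(p)}$.

\begin{fact}[{\cite[Theorems 4.28 and 5.20]{HMbook}}]
\label{f:Lie}
A pro-Lie group $G$ has the form $\R^I\times G'$, where $G'_0$ is compact, $G'/G'_0$ is prodiscrete, and $G'$ contains all compact subgroups of $G$. The quotient of $G$ by a closed metrizable subgroup is a pro-Lie group.
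\end{fact}

\begin{fact}[{\cite[Sections 7, 8 and 16]{Ban}, \cite{Au}}]
\label{f:nuclear}
The class of nuclear groups contains the pro-Lie groups and the duals of metrizable nuclear groups, and is closed under subgroups, products and quotients. Let $G$ be nuclear. Then characters of subgroups extend to $G$, closed subgroups are intersections of kernels of characters, and $G$ has the topology of uniform convergence on equicontinuous sets of characters. The map $\alpha_G$ is injective and open onto its image, and it is surjective if $G$ is complete.
\end{fact}

\begin{fact}[\cite{Au,Ch,Kap}]
\label{f:dual}
\begin{itemize}
\item[(i)] The map $\alpha_G$ is continuous if and only if compact subsets of $\du G$ are equicontinuous. This property holds for metrizable groups and passes to quotients. Equicontinuous subsets of $\du G$ are always relatively compact. The dual of a reflexive group is reflexive.
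\item[(ii)] The dual of a metrizable group $G$ is a $k_\omega$-group, and restriction maps it topologically isomorphically onto the dual of any dense subgroup of $G$.
\item[(iii)] Duality interchanges countable products and countable direct sums of locally compact groups. A countable direct sum of compact groups is a $k_\omega$-group whose compact sets lie in finite subsums.
\end{itemize}
\end{fact}

We also use two standard results: a group is metrizable (complete) if some closed subgroup and the corresponding quotient are, and an open continuous surjection between Polish spaces is compact-covering.

\begin{proposition}
\label{p:cosmic}
Let $G$ be a cosmic group.
\begin{itemize}
\item[(i)] Every uncountable subset of $G$ contains an injective convergent sequence and its limit. Hence every subgroup of uncountable index is disjoint from some null sequence.
\item[(ii)] If $G$ is linear or pro-Lie, then the closed subgroup generated by a compact set is metrizable. In the pro-Lie case it is therefore Polish, and so is $G_0$.
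\item[(iii)] If $G$ is pro-Lie and $L$ is a closed subgroup of countable index, then each compact set meets only finitely many cosets of $L$. Hence $L$ is open if $G$ is a $k$-space.
\end{itemize}
\end{proposition}
\begin{proof}
(i) A countable network generates a finer second countable topology, in which an uncountable set cannot be discrete. For the second assertion, apply this to a set of coset representatives and subtract the limit.

(ii) Compact cosmic spaces are metrizable. Let $G$ be linear and topologically generated by a compact set $C$. The cosets of an open subgroup $U$ cut $C$ into finitely many, say $r$, clopen pieces. These pieces and the subgroup of $\Z^r$ of relations between the corresponding cosets determine $U\cap\gen C$, and so determine $U$. Thus there are only countably many open subgroups. If $G$ is pro-Lie, then $G_0=\R^I\times G'_0$ is cosmic, hence metrizable, and we apply the linear case to $G/G_0$.

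(iii) By the Baire theorem, $L$ meets each Polish subgroup in a relatively open subgroup. Now use (ii).
\end{proof}

\begin{proposition}
\label{p:network}
Let $X$ be a cosmic prodiscrete group.
\begin{itemize}
\item[(i)] If $X$ is the union of an increasing sequence of closed subgroups $L_k$, then every compact set lies in some $L_k$.
\item[(ii)] There is a countable family $\mathcal N$ of closed subgroups such that every open subgroup is the union of an increasing sequence from $\mathcal N$.
\item[(iii)] Let $\mathcal P$ be a family of closed subgroups. Either $X$ is covered by countably many cosets of members of $\mathcal P$, or there are closed subgroups $M_k\to0$ none of which is in $\mathcal P$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) A compact set lies in a Polish subgroup. By the Baire theorem it therefore meets only finitely many cosets of some $L_k$, and these lie in a later term of the sequence.

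(ii) Fix a countable network $\mathcal B$ closed under finite intersections. Take the closed subgroups generated by finitely many members of $\mathcal B$.

(iii) For $B\in\mathcal B$ let $M(B)$ be the closed subgroup generated by $B-B$; the set $B$ lies in one coset of $M(B)$. If the first alternative fails, some point $x$ belongs to no $B$ with $M(B)\in\mathcal P$. Take a decreasing sequence $(B_k)$ that is coinitial among the members of $\mathcal B$ containing $x$, and put $M_k=M(B_k)$.
\end{proof}

\begin{proposition}
\label{p:open}
Let $f:X\to Y$ be a continuous homomorphism with dense image, where $X$ is cosmic prodiscrete and $Y$ is Polish prodiscrete. The following are equivalent:
\begin{itemize}
\item[(a)] $f$ is surjective;
\item[(b)] $f(X)$ is not covered by countably many cosets of closed non-open subgroups of $Y$;
\item[(c)] there are closed subgroups $M_k\to0$ of $X$ such that every $\overline{f(M_k)}$ is open;
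\item[(d)] $f$ is compact-covering.
\end{itemize}
\end{proposition}
\begin{proof}
The Baire theorem gives (a)$\Rightarrow$(b), Proposition \ref{p:network}(iii) gives (b)$\Rightarrow$(c), and (d)$\Rightarrow$(a) is trivial. Assume (c), with $M_0=X$, and put $V_k=\overline{f(M_k)}$. Then $V_k\to0$. Given a compact set $C_0\subseteq Y$, choose recursively finite sets $F_k\subseteq M_k$ with $C_k\subseteq f(F_k)+V_{k+1}$, and let $C_{k+1}=(C_k-f(F_k))\cap V_{k+1}$. The sums $\sum_kx_k$ with $x_k\in F_k$ form a compact subset of $X$ whose image contains $C_0$.
\end{proof}

\section{Results}

We begin with the second dual.

\begin{theorem}
\label{t:bidual}
Let $G$ be a cosmic pro-Lie group, and identify the sets $G$ and $\du{\du G}$ by means of $\alpha_G$. The sets $U\cap L$, where $U$ is a neighbourhood of $0$ in $G$ and $L$ is a closed subgroup of countable index in $G$, form a neighbourhood base at $0$ in $\du{\du G}$.
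\end{theorem}

\begin{corollary}
\label{cor:refl}
Let $G$ be a cosmic pro-Lie group. Then $\du{\du G}$ is a pro-Lie group, and $G$ is reflexive if and only if every countable quotient of $G$ is discrete.
\end{corollary}
\begin{proof}
The diagonal map embeds $\du{\du G}$ as a closed subgroup in the product of $G$ and of all countable quotients of $G$, the latter taken with the discrete topology. The second assertion is immediate.
\end{proof}

In particular, every countable pro-Lie group has a discrete second dual, as was shown in \cite{FHS} for $\mathrm{Hom}(\Z^\N,\Z)$. The central theorem of the paper concerns strong reflexivity.

\begin{theorem}
\label{t:main}
For a cosmic pro-Lie group $G$ the following are equivalent:
\begin{itemize}
\item[(i)] $G$ is strongly reflexive;
\item[(ii)] all closed subgroups and all quotients of $G$ are reflexive;
\item[(iii)] all closed subgroups of $G$ are reflexive;
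\item[(iv)] every countable section of $G$ is discrete.
\end{itemize}
In this case every section $H/L$ of $G$ is reflexive, and its dual is canonically topologically isomorphic to $L^\perp/H^\perp$.
\end{theorem}

The word ``cosmic'' cannot be omitted from these results. The group $\Z(2)^{(\omega_1)}$, with the subgroups $\Z(2)^{(\omega_1\setminus\beta)}$, $\beta<\omega_1$, as a base at $0$, is prodiscrete and not reflexive \cite[17.11]{Ban}. Its $G_\delta$-sets are open, so its countable sections are discrete.

For torsion groups the criterion can be turned into a list. A similar alternative for sequential groups is due to Banakh and Zdomskyy \cite{BZ}; here no sequentiality is assumed.

\begin{theorem}
\label{t:torsion}
A cosmic torsion pro-Lie group is strongly reflexive if and only if it is the topological direct sum of its primary components and each component is Polish or a $k_\omega$-group.
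\end{theorem}

Outside the torsion case, different primes can interact in many ways.

\begin{corollary}
There are $2^\cont$ pairwise non-isomorphic strongly reflexive cosmic periodic prodiscrete groups $G$ such that $G^{(p)}\cong\Z(p)$ for every prime $p$.
\end{corollary}
\begin{proof}
Identify the primes with the isolated points of a zero-dimensional compact metric space in which they are dense and whose remaining points form the Cantor set. For a subset $E$ of the Cantor set, let $\mathcal B$ consist of the sets of primes that accumulate only at points of $E$. Let $G$ be the group of all $x\in\prod_p\Z(p)$ whose support has no accumulation point in $E$, with basic neighbourhoods $\{x:x\restriction_B=0\}$, $B\in\mathcal B$. It is the inverse limit of the discrete groups $\bigoplus_{p\in B}\Z(p)$. The sets of elements supported in a given clopen set, translated by finitely supported elements, form a countable network.

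Each closed subgroup of $G$ consists of all elements supported in some set $S$ of primes. If $S'\subseteq S$ give a countable section, then $S\setminus S'\in\mathcal B$, so the section is discrete. Thus Theorem \ref{t:main} applies. Topological isomorphisms preserve supports, and the supports determine $E$.
\end{proof}

\begin{theorem}
\label{t:self}
For a cosmic pro-Lie group $G$ the following are equivalent:
\begin{itemize}
\item[(i)] $G\times\du G$ is strongly reflexive;
\item[(ii)] $G$ has an open subgroup $O$ and a compact subgroup $K\subseteq O$ such that
$$
O/K\cong\R^n\times\prod_{i\in I}\Z(p_i^\infty)\times\bigoplus_{j\in J}\Z_{q_j},
$$
where $n\in\N$, the sets $I$ and $J$ are at most countable, and the $p_i$ and $q_j$ are primes, not necessarily distinct.
\end{itemize}
In this case $\du G$ is also a cosmic pro-Lie group satisfying {\rm(ii)}.
\end{theorem}

Let $\mathcal T$ be the class of cosmic pro-Lie groups that satisfy these conditions.

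\begin{corollary}
The class $\mathcal T$ is the largest class of reflexive cosmic pro-Lie groups that is closed under finite products, closed subgroups, quotients and duals. It contains all second countable locally compact groups.
\end{corollary}
\begin{proof}
By Theorem \ref{t:self}, $\mathcal T$ is closed under finite products and duals. Let $H$ be a closed subgroup of $G\in\mathcal T$. By Theorem \ref{t:main}, the self-dual group $H\times\du H$ is a section of $G\times\du G$, and all sections of $G\times\du G$ are reflexive. Hence $H\in\mathcal T$. Likewise $H^\perp\in\mathcal T$, and so its dual $G/H$ is in $\mathcal T$. Finally, every member of a class with the stated properties satisfies (i), and the second countable locally compact groups form such a class.
\end{proof}

\begin{corollary}
The group $\Q_p^\N\times\Q_p^{(\N)}$ is self-dual and strongly reflexive, but not locally compact.
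\end{corollary}
\begin{proof}
Use Fact \ref{f:dual}(iii), and take $O=\Q_p^\N\times\Z_p^{(\N)}$ and $K=\Z_p^\N\times\{0\}$.
\end{proof}

\section{Proof of Theorem \ref{t:bidual}}

The map $\alpha_G$ is an open bijection by Fact \ref{f:nuclear}. In view of Proposition \ref{p:cosmic}(iii), the first claim below shows that the sets $U\cap L$ are neighbourhoods of $0$ in the second dual. The second claim shows that they form a base.

\begin{claim}
\label{c:polar}
Let $L$ be a closed subgroup of countable index in a nuclear group $G$, and suppose that compact subsets of $G$ have finite images in $G/L$. Then there is a compact set $C\subseteq\du G$ such that $x\in L$ whenever $\|\chi(x)\|\le1/4$ for all $\chi\in C$.
\end{claim}
\begin{proof}
The group $L^\perp$ carries the topology of pointwise convergence and separates the points of $G/L$. So it is a dense subgroup of the compact metrizable group of all homomorphisms $G/L\to\T$. By Fact \ref{f:dual}(ii), the dual of $L^\perp$ is discrete. Hence there is a compact $C\subseteq L^\perp$ which only the zero character of $L^\perp$ maps into $[-1/4,1/4]$. Apply this to evaluation at $x$.
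\end{proof}

\begin{claim}
If $G$ is a cosmic pro-Lie group, then every compact set $C\subseteq\du G$ is equicontinuous on some closed subgroup of countable index.
\end{claim}
\begin{proof}
Write $G=\R^I\times G'$ as in Fact \ref{f:Lie}. Since $C$ is equicontinuous on the metrizable group $\R^I$, we may assume that $G_0$ is compact. Then $C$ has only finitely many restrictions to $G_0$, so it is covered by finitely many translates of a compact subset of $G_0^\perp\cong\du{G/G_0}$. We may therefore assume that $G$ is prodiscrete.

Suppose that $L=\bigcap_{\chi\in C}\ker\chi$ has uncountable index. By Proposition \ref{p:cosmic}(i) there is a null sequence $(a_n)$ outside $L$. Choose $\chi_n\in C$ and $c_n\in\Z$ with $\|\chi_n(c_na_n)\|\ge1/3$. Since $G$ is linear, $c_na_n\to0$. But $C$ is equicontinuous on the compact set $\{0\}\cup\{c_na_n:n\in\N\}$ by the Ascoli theorem, a contradiction.
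\end{proof}

\section{Proof of Theorem \ref{t:main}}

The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are trivial, and (iii)$\Leftrightarrow$(iv) follows from Corollary \ref{cor:refl}. To prove (iv)$\Rightarrow$(i) we show that compact subsets of quotients can be lifted. Claims \ref{c:local}--\ref{c:periodic} settle the periodic case, and Claims \ref{c:biorth}--\ref{c:Z} reduce the general case to it.

Call a group {\em admissible\/} if it is cosmic and prodiscrete and all its countable sections are discrete. This property passes to closed subgroups and, by Fact \ref{f:Lie}, to quotients by closed metrizable subgroups. In Claims \ref{c:basic}--\ref{c:lift}, $X$ is an admissible group.

\begin{claim}
\label{c:basic}
(i) Every closed non-open subgroup of $X$ is disjoint from some null sequence.

(ii) Let $f_k,g_k:X\to\Gamma_k$ $(k\in\N)$ be continuous homomorphisms into topological groups. Suppose that each $g_k$ has an open kernel and that, for each $x$, $f_k(x)=0$ for almost all $k$. Put $H=\{x:f_k(x)=g_k(x)\text{ for all }k\}$. Then all $g_k$ vanish on one neighbourhood of $0$ in $H$.
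\end{claim}
\begin{proof}
(i) The subgroup has uncountable index, so Proposition \ref{p:cosmic}(i) applies.

(ii) The map $(g_k)_k$ sends the closed subgroup $H$ into the countable group $\bigoplus_kg_k(X)$. Its kernel in $H$ is closed and of countable index, hence open in $H$.
\end{proof}

\begin{claim}
\label{c:local}
Let $f:X\to Y$ be a continuous homomorphism with dense image in a compact procyclic group, and let $X/\ker f$ be precompact. Let $\mathcal I$ be the family of sets $A$ of primes for which the induced map $f^{(A)}:X\to Y^{(A)}$ is surjective. Then $\mathcal I$ is an ideal containing all finite sets. If $S$ is an infinite set of primes and $Y^{(p)}$ is finite for all $p\in S$, then $S$ has an infinite subset in $\mathcal I$.
\end{claim}
\begin{proof}
We use condition (c) of Proposition \ref{p:open}. Clearly $\mathcal I$ is closed under subsets. If $(M_k)$ and $(M'_k)$ witness that disjoint sets $A$ and $B$ are in $\mathcal I$, then $(\overline{M_k+M'_k})$ is a witness for $A\cup B$, because a closed subgroup of $Y^{(A\cup B)}$ is the product of its $A$-part and its $B$-part.

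By precompactness, a subgroup of infinite index containing $\ker f$ is not open. If $Y^{(p)}$ is finite, then $\{p\}\in\mathcal I$ by density. If $Y^{(p)}\cong\Z_p$, take a null sequence outside $\ker f^{(p)}$. The closed subgroups generated by its tails witness that $\{p\}\in\mathcal I$.

For the last assertion we may assume that $Y^{(p)}\ne0$ for all $p\in S$. Take a null sequence $(a_n)$ outside the closed subgroup $\{x:f^{(p)}(x)\in pY^{(p)}\text{ for all }p\in S\}$, which has infinite index. Choose $p_n\in S$ such that $f^{(p_n)}(a_n)$ generates $Y^{(p_n)}$. Each prime occurs only finitely often, since $a_n\to0$. The closed subgroups generated by the tails of $(a_n)$ witness that $\{p_n:n\in\N\}\in\mathcal I$.
\end{proof}

\begin{claim}
\label{c:select}
Let $X$ be periodic, let $S$ be an infinite set of primes, and let $\emptyset\ne B_p\subseteq X^{(p)}$ for $p\in S$. Suppose that every infinite subset of $S$ contains an infinite set $A$ for which there is a null sequence $x_p\in B_p$ $(p\in A)$. Then there is a null sequence $w_p\in B_p$ $(p\in S)$.
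\end{claim}
\begin{proof}
Enumerate the family $\mathcal N$ of Proposition \ref{p:network}(ii) as $\{N_j:j\in\N\}$. For $x\in X$ regard $\tau(x)=\{j:x\in N_j\}$ as a point of the Cantor set $2^\N$. Fix a metric on $2^\N$, and let $d$ be the maximum metric on its square. Let $\Omega$ be the set of $t\in2^\N$ such that every open subgroup contains $N_j$ for some $j\in t$. Then
\begin{equation}
\label{e:type}
\text{if }\tau(x_n)\to t,\text{ then }(x_n)\text{ is null if and only if }t\in\Omega.
\end{equation}
Indeed, ``if'' is clear. Conversely, if $(x_n)$ is null and $U$ is an open subgroup, then a tail of $(x_n)$ lies in some $N_j\subseteq U$ by Proposition \ref{p:network}(i), and so $j\in t$.

Let $R$ be the set of all limits of sequences $(\tau(x_n),\tau(y_n))$ with $x_n,y_n\in X^{(p_n)}$ and $p_n\to\infty$. Put $\Delta=\{(s,t)\in R:s\in\Omega,\ t\notin\Omega\}$. We first show that
\begin{equation}
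\label{e:sep}
(s,t)\in\Delta\quad\text{implies}\quad(t,s)\notin\overline\Delta.
\end{equation}
Suppose instead that $(s,t)\in\Delta$ and that points $(s_k,t_k)\in\Delta$ converge to $(t,s)$. For $i=(k,m)\in\N^2$ choose pairwise distinct primes $p_i$ and elements $x_i,y_i\in X^{(p_i)}$ such that $(\tau(x_i),\tau(y_i))$ is within $2^{-k-m}$ of $(s_k,t_k)$. Put $z_i=x_i+y_i$. By \eqref{e:type}, along any sequence of indices with $k$ fixed and $m\to\infty$, the sequence $(x_i)$ is null and $(y_i)$ is not. Along any sequence with $k\to\infty$, the sequence $(y_i)$ is null and $(x_i)$ is not. Hence no infinite subfamily of $(z_i)$ is null. On the other hand, each open subgroup contains $y_{(k,m)}$ for all large $k$ and all $m$, and so contains infinitely many $z_i$.

Let $H$ be the closed subgroup generated by the $z_i$. Then $H^{(p_i)}=\Z_{p_i}z_i$. The closed subgroup
$$
L=\{h\in H:h^{(p_i)}\in p_i\Z_{p_i}z_i\text{ for all }i\}
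$$
contains no non-zero $z_i$, so it is not open in $H$. For $h\in H$ the sequence $(h^{(p_i)})$ is null, so $h^{(p_i)}$ is a unit multiple of $z_i$ for only finitely many $i$. Thus $H/L$ embeds algebraically in $\bigoplus_i\Z(p_i)$ and is countable. This contradicts admissibility and proves \eqref{e:sep}.

Write $s\preceq t$ if $d((t,s),\Delta)\le d((s,t),\Delta)$; if $\Delta=\emptyset$, let $s\preceq t$ always hold. This relation is closed and reflexive, and any two points are comparable. By \eqref{e:sep},
\begin{equation}
\label{e:transfer}
\text{if }(s,t)\in R,\ s\preceq t\text{ and }s\in\Omega,\text{ then }t\in\Omega.
\end{equation}
For $u,v\in X$ write $u\preceq v$ if $\tau(u)\preceq\tau(v)$. Choose a finite set $F_p\subseteq B_p$ such that $\tau(F_p)$ is $1/p$-dense in $\tau(B_p)$. Let $w_p\in F_p$ maximize the size of $\{v\in F_p:v\preceq w_p\}$. For every $u\in F_p$ there is $v\in F_p$ with $u\preceq v\preceq w_p$. Otherwise $u\not\preceq w_p$, while every $v\preceq w_p$ satisfies $v\preceq u$, contrary to maximality.

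Given an infinite subset of $S$, take $A$ and $(x_p)$ as in the hypothesis. Choose $u_p,v_p\in F_p$ such that $\tau(u_p)$ is within $1/p$ of $\tau(x_p)$ and $u_p\preceq v_p\preceq w_p$. Shrink $A$ so that $\tau(u_p)$, $\tau(v_p)$ and $\tau(w_p)$ converge along $A$. The first limit is in $\Omega$ by \eqref{e:type}, and then so are the other two by \eqref{e:transfer}. Thus every subsequence of $(w_p)$ has a null subsequence, which means that $(w_p)$ is null.
\end{proof}

\begin{claim}
\label{c:periodic}
Let $X$ be periodic, let $f:X\to Y$ be a continuous homomorphism with dense image in a metrizable profinite group, and let $X/\ker f$ be precompact. Then $f$ is surjective.
\end{claim}
\begin{proof}
Fix a prime $p$, and suppose that the induced map $g:X\to Y^{(p)}/pY^{(p)}$ is not surjective. Its codomain $V_0$ has exponent $p$, so by Proposition \ref{p:open} the group $g(X)$ is covered by a sequence of closed non-open subgroups $Y_j$. Finite extensions of the $Y_j$ are closed and nowhere dense. We can therefore choose recursively elements $y_n\in g(X)\cap V_n$ and open subgroups $V_n\to0$ such that
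$$
y_n\notin Y_j+\gen{y_0,\dots,y_{n-1}}+V_{n+1}\quad\text{for all }j\le n.
$$
The sums $\sum_nc_ny_n$ with $0\le c_n<p$ form a compact subgroup $C$. If such a sum is in $Y_j$, then $c_n=0$ for all $n\ge j$. So the precompact section $g^{-1}(C)/\ker g$ is countably infinite, contrary to admissibility.

Hence $g$ is surjective, and by Proposition \ref{p:open} some compact subgroup $K\subseteq X$ satisfies $f(K^{(p)})+pY^{(p)}=Y^{(p)}$. By iteration $f(K^{(p)})$ is dense in $Y^{(p)}$, and so equals $Y^{(p)}$.

Now let $y\in Y$ and $S=\{p:y^{(p)}\ne0\}$. The sets $B_p=\{x\in X^{(p)}:f(x)=y^{(p)}\}$ are non-empty, so we may assume that $S$ is infinite. Apply Claim \ref{c:local} to the map
$$
f^{-1}\bigl(\overline{\gen y}\bigr)\to\prod_{p\in S}\Z_py^{(p)}/p\Z_py^{(p)}.
$$
Every infinite subset of $S$ contains an infinite set $A$ such that, for some $x\in X$, the element $f(x^{(p)})$ is a unit multiple of $y^{(p)}$ for all $p\in A$. Suitable unit multiples of the $x^{(p)}$, $p\in A$, lie in $B_p$ and form a null sequence. Claim \ref{c:select} gives a null sequence $w_p\in B_p$ $(p\in S)$, and $f(\sum_pw_p)=y$.
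\end{proof}

For a closed subgroup $L$ of $X$, let $T(L)$ be the subgroup of elements of finite order modulo $L$. Let $P(L)$ be the subgroup of elements that have finite order modulo every open subgroup containing $L$. Then $T(L)\subseteq P(L)$, and $P(L)$ is closed, being an intersection of open subgroups.

\begin{claim}
\label{c:biorth}
Let $\Sigma_i$ $(i\in\N)$ be null sequences in $X$, and let $J\subseteq\N$. For $i\in J$ let $L_i$ be a closed subgroup such that $\Sigma_i$ is disjoint from $P(L_i)$. Then one can choose a term $x_i$ of each $\Sigma_i$, of index at least $i$, and homomorphisms $g_i:X\to\Q$ $(i\in J)$ with open kernels, such that $g_i(L_i)=0$, $g_i(x_i)=1$ and $g_i(x_j)=0$ for all $j\ne i$.
\end{claim}
\begin{proof}
We proceed by recursion, always taking $x_i$ in the kernels of the earlier homomorphisms. Let $i\in J$ and $F=\gen{x_j:j<i}$. Choose an open subgroup $V\supseteq L_i$ for which the torsion-free rank of $F/(F\cap V)$ is maximal, and take $x_i\in V$. There is an open subgroup $W$ with $L_i\subseteq W\subseteq V$ modulo which $x_i$ has infinite order. By maximality, $(F\cap V)/(F\cap W)$ is finite. If $nx_i\in F+W$, then $nx_i\in(F\cap V)+W$, and so $n=0$. Since $\Q$ is divisible, there is a homomorphism $g_i$ with $g_i(F+W)=0$ and $g_i(x_i)=1$.
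\end{proof}

Suppose that $P(0)$ is not open, that $J$ is infinite, and that all $\Sigma_i$ with $i\in J$ equal one null sequence outside $P(0)$. Take $L_i=0$. Then $(x_i)_{i\in J}$ is null, and $X'=\bigcap_{i\in J}\ker g_i$ contains every $x_j$ with $j\notin J$. The map
\begin{equation}
\label{e:split}
\Z^J\times X'\to X,\qquad(n,x)\mapsto\sum_{i\in J}n_ix_i+x,
\end{equation}
is a topological isomorphism onto the closed subgroup $\bigcap_{i\in J}g_i^{-1}(\Z)$.

\begin{claim}
\label{c:T}
If $T(L)$ is not open, then it is disjoint from some null sequence.
\end{claim}
\begin{proof}
Otherwise $T(L)$ has countable index by Proposition \ref{p:cosmic}(i), and so $P(L)$ is open. For $x\in P(L)$, the closure $D$ of $\gen{x+L}$ in $X/L$ is a topological subgroup of a compact procyclic group. The torsion part of $D$ is therefore countable, and it has countable index in $D$. So $D$ is a countable precompact section, and hence finite. Thus $T(L)=P(L)$ is open.
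\end{proof}

\begin{claim}
\label{c:chain}
Suppose that $P(0)$ is not open and that $X$ is the union of an increasing sequence of closed subgroups $L_k$. Then some $T(L_k)$ is open.
\end{claim}
\begin{proof}
Suppose not. Take a null sequence outside $P(0)$ and, by Claim \ref{c:T}, one outside each $T(L_k)$. Apply Claim \ref{c:biorth}, listing each of these sequences infinitely often and letting $J$ index the copies of the first. By \eqref{e:split}, $X$ has a closed subgroup $\Z^\N\times X'$ such that $X'$ contains a null sequence outside $T(L_k)$ for each $k$. From now on we replace $L_k$ by $L_k\cap X'$ and compute $T$ and $P$ in $X'$. It remains true that no $T(L_k)$ is open.

It suffices to find a closed subgroup $X''\subseteq X'$, continuous homomorphisms $\theta_k:X''\to\Gamma_k$ vanishing on $X''\cap L_k$, and elements $\gamma_k\in\Gamma_k$, with the following property.
\begin{itemize}
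\item[$(*)$] For every $k$, each neighbourhood of $0$ in $X''$ contains an element $b$ such that $\theta_j(b)=0$ for $j\ne k$ and $\theta_k(b)=c\gamma_k\ne0$ for some $c\in\Z$.
\end{itemize}
Indeed, define $f_k(n,x)=\theta_k(x)$ and $g_k(n,x)=n_k\gamma_k$ on $\Z^\N\times X''$, and let $e_k\in\Z^\N$ be the $k$th unit vector. The points $(ce_k,b)$ given by $(*)$ accumulate at $0$, and this contradicts Claim \ref{c:basic}(ii).

{\em Case 1: no $P(L_k)$ is open.} Claims \ref{c:basic}(i) and \ref{c:biorth} give elements $b_{k,m}\in X'$, null in $m$ for each $k$, and homomorphisms $g_{k,m}:X'\to\Q$ with open kernels that are biorthogonal to them and satisfy $g_{k,m}(L_k)=0$. Let $X''$ be the subgroup on which all $g_{k,m}$ take integer values. Let $\Gamma_k=\Z_2$, $\gamma_k=1$ and $\theta_k=\sum_m2^mg_{k,m}$. The elements $b_{k,m}$ witness $(*)$.

{\em Case 2: some $P(L_k)$ is open.} Denote this $L_k$ by $L$ and discard the earlier terms. Put $X''=P(L)$ and intersect all $L_k$ with $X''$. The completion $D$ of $X''/L$ is periodic. Let $\pi:X''\to D$ be the natural map and $\Lambda_k=\overline{\pi(L_k)}$, so that $\pi^{-1}(\Lambda_k)=L_k$. As $T(L_k)$ is not open, there is $d_k\in\pi(X'')$ of infinite order modulo $\Lambda_k$. Passing to a subsequence, we assume that $d_k\in\Lambda_{k+1}$. Put $Y_k=\overline{\gen{d_k}}$ and $X_k=\pi^{-1}(Y_k)\subseteq L_{k+1}$. Claim \ref{c:local} applies to the maps from $X_k$ to $Y_k$ and to the quotients of $Y_k$.

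We shall choose $b_k\in X_k$ so that
\begin{equation}
\label{e:indep}
b_k\text{ has infinite order modulo }\overline{L_k+\gen{b_{k+1},\dots,b_m}}\quad\text{whenever }k\le m.
\end{equation}
The image of $Y_k$ in $D/\Lambda_k$ is an infinite procyclic group. So either it has an infinite primary component, or it has infinitely many non-zero ones. Passing to a subsequence again, we assume that the same alternative holds for all $k$.

In the first alternative, let the $p_k$-component be infinite. By Claim \ref{c:local} for the set $\{p_0,\dots,p_k\}$, choose $b_k\in X_k$ such that $\pi(b_k)^{(p_k)}=d_k^{(p_k)}$ and $\pi(b_k)^{(p)}=0$ for the other primes $p$ in this set. Suppose that \eqref{e:indep} fails, and take $p$-components for $p=p_k$. Since the sum of a closed and a compact subgroup is closed, we obtain a relation $\sum_jc_jd_j^{(p)}\in\Lambda_k$. Here $j$ runs over the indices with $k\le j\le m$ and $p_j=p$, the coefficients are in $\Z_p$, and $c_k\ne0$. For the largest $j$ with $c_j\ne0$ this gives $c_jd_j^{(p)}\in\Lambda_j$, contrary to the choice of $p_j$.

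In the second alternative, choose pairwise disjoint infinite sets $A_k$ of primes and, for $p\in A_k$, open subgroups $W_p\supseteq\Lambda_k$ of $D$ with $d_k^{(p)}\notin W_p$. At step $j$ use Claim \ref{c:local} to shrink $A_0,\dots,A_j$ to infinite subsets so that $X_j$ maps onto
$$
\prod_{p\in A_0\cup\dots\cup A_j}Y_j^{(p)}/(Y_j^{(p)}\cap W_p).
$$
Choose $b_j\in X_j$ with $\pi(b_j)^{(p)}\in W_p$ for $p\in A_0\cup\dots\cup A_{j-1}$ and $\pi(b_j)^{(p)}\notin W_p$ for $p\in A_j$. Let $p$ be one of the infinitely many primes left in $A_k$ after step $m$. The open subgroup $\{x:\pi(x)^{(p)}\in W_p\}$ contains $L_k$ and $b_{k+1},\dots,b_m$, and the order of $b_k$ modulo this subgroup is divisible by $p$. This proves \eqref{e:indep}.

In either alternative, for $k\le m$ choose an open subgroup $V_{k,m}\supseteq L_k+\gen{b_{k+1},\dots,b_m}$ of $X''$ modulo which $b_k$ has order greater than $m$. Since $X''/L$ is periodic, there are integers $n_j\ge1$ with $n_jb_j\in V_{k,m}$ whenever $k\le m<j$. Put $S_k=\bigcap_{m\ge k}V_{k,m}$. Then $n_jb_j\in S_k$ for all $j\ne k$, while $n_kb_k$ has infinite order modulo $S_k$. Let $\theta_k:X''\to X''/S_k$ be the quotient map and $\gamma_k=\theta_k(n_kb_k)$. For each open subgroup $V$ of $X''$, some positive multiple of $n_kb_k$ is congruent modulo $L$ to an element $b\in V$. This element witnesses $(*)$.
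\end{proof}

\begin{claim}
\label{c:Z}
Let $f:X\to D$ be a quotient homomorphism. There is a closed Polish subgroup $Z\subseteq X$ such that $f\restriction_Z$ is a topological embedding and $D/f(Z)$ is periodic.
\end{claim}
\begin{proof}
There are closed subgroups $M_j\to0$ and decreasing open subgroups $U_j$ such that $M_0=U_0=X$ and $M_j\subseteq U_j\subseteq P(M_j)$. Indeed, if $P(0)$ is open, take $M_j=0$ and $U_j=P(0)$ for $j\ge1$. Otherwise Claim \ref{c:chain}, applied to open subgroups of $X$, shows that every open subgroup contains some $N\in\mathcal N$ with $T(N)$ open. Enumerate these $N$, let $M_j$ be the intersection of the first $j$ of them, and put $U_j=T(M_j)$.

Each element of $U_j$ has a positive multiple in $M_j+U_{j+1}$. So there is a countable free subgroup $F_j\subseteq M_j$ that maps injectively into $f(U_j)/f(U_{j+1})$ with torsion cokernel. Give $F_j$ the discrete topology. Summation defines a continuous homomorphism $\sigma:\prod_jF_j\to X$. If $f\sigma(z)\in f(U_j)$, then we obtain successively $z_0=\dots=z_{j-1}=0$. Hence $f\sigma$ and $\sigma$ are topological embeddings, and their images are closed by completeness. Let $Z$ be the image of $\sigma$.

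An open subgroup $V\supseteq Z+\ker f$ contains some $M_j$. Every element of $X$ has a positive multiple in $Z+\ker f+U_j$, and so has one in $V$. Thus $D/f(Z)$ is periodic.
\end{proof}

\begin{claim}
\label{c:lift}
Every quotient homomorphism $f:X\to D$ is compact-covering.
\end{claim}
\begin{proof}
Let $C\subseteq D$ be compact. Passing to a closed subgroup of $X$, we may assume that $C$ topologically generates $D$. Then $D$ is metrizable by Proposition \ref{p:cosmic}(ii), and by Proposition \ref{p:open} it suffices to show that $D$ is complete. Take $Z$ as in Claim \ref{c:Z}. As $f(Z)$ is complete, it suffices to show that $D/f(Z)$ is complete.

Write this group as $X/H$. It is periodic and topologically generated by a compact set, hence precompact. By Claim \ref{c:Z} for the identity map of $H$, there is a closed Polish subgroup $Z'\subseteq H$ with $H/Z'$ periodic. The admissible group $X/Z'$ is periodic, since $H+V$ has finite index for every open subgroup $V$. By Claim \ref{c:periodic}, it maps onto the completion of $X/H$.
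\end{proof}

For the rest of this section, $G$ is a cosmic pro-Lie group satisfying (iv), and $H$ is a closed subgroup of $G$.

\begin{claim}
\label{c:liftG}
The map $G\to G/H$ is compact-covering.
\end{claim}
\begin{proof}
The group $H/H_0$ is admissible and $H_0$ is Polish. So Claim \ref{c:Z} gives a closed Polish subgroup $Z\subseteq H$ such that $H/Z$ is periodic and prodiscrete. The group $G/Z$ is cosmic and pro-Lie. Each of its compact subsets lies in a Polish subgroup, whose preimage in $G$ is Polish. Hence $G\to G/Z$ is compact-covering, and we may assume that $Z=0$.

Now $H$ is a union of compact subgroups, so $H\subseteq G'$ in the notation of Fact \ref{f:Lie}. We may discard the factor $\R^I$ and assume that $G_0$ is compact. Let $C\subseteq G/H$ be compact. By Claim \ref{c:lift}, its image in $G/(H+G_0)$ is covered by the image of a compact subset of $G/G_0$. The preimage of that subset in $G$ is compact, and its image in $G/H$ contains $C$.
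\end{proof}

\begin{claim}
$G$ is strongly reflexive, $\du{G/H}\cong H^\perp$ and $\du H\cong\du G/H^\perp$.
\end{claim}
\begin{proof}
The groups $G$ and $H$ are reflexive by Corollary \ref{cor:refl}. By Proposition \ref{p:cosmic}(ii), restriction embeds $\du G$ in the product of the duals of the closed Polish subgroups of $G$. So $\du G$ is nuclear, and Fact \ref{f:nuclear} applies to it. In particular, every closed subgroup of $\du G$ is the annihilator of a closed subgroup of $G$.

Claim \ref{c:liftG} gives $\du{G/H}\cong H^\perp$. Each character of $H^\perp$ extends to $\du G$, and so is evaluation at a point of $G$. Hence $\alpha_{G/H}$ is surjective, and $G/H$ is reflexive by Facts \ref{f:nuclear} and \ref{f:dual}(i). Its dual $H^\perp$ is therefore reflexive.

The characters of the nuclear group $\du G/H^\perp$ are the evaluations at points of $H$. Since $G$ is reflexive, a set of them is equicontinuous exactly when it is relatively compact in $H$. By Fact \ref{f:nuclear}, the restriction map $\du G/H^\perp\to\du H$ is a topological isomorphism. So $\du G/H^\perp$ is reflexive as well.
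\end{proof}

The last sentence of Theorem \ref{t:main} follows by applying this claim to $H\subseteq G$ and then to $L\subseteq H$.

\section{Proof of Theorem \ref{t:torsion}}

By Fact \ref{f:Lie}, a torsion pro-Lie group $G$ is prodiscrete. Each of its subgroups is algebraically the direct sum of its primary components. Suppose that $G$ has the stated form, and let $H/L$ be a countable section. By Proposition \ref{p:cosmic}(iii), $L^{(p)}$ is open in $H^{(p)}$ for every $p$. So $L$ is open in $H$, and Theorem \ref{t:main} applies.

Conversely, let $G$ be admissible. For any open subgroups $V_p\subseteq G^{(p)}$, the subgroup $\bigoplus_pV_p$ is closed and has countable index, so it is open. Thus $G$ has the box topology, and it remains to treat one primary component.

\begin{claim}
\label{c:komega}
Let $X$ be a reflexive group in which every compact set lies in a compact subgroup. If $X$ is $\sigma$-compact, then it is a $k_\omega$-group.
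\end{claim}
\begin{proof}
The group $X$ is the union of an increasing sequence of compact subgroups. By the Baire theorem, every compact subgroup lies in one of them. So $\du X$ is metrizable, and Fact \ref{f:dual}(ii) applies.
\end{proof}

\begin{claim}
An admissible torsion $p$-group $X$ is metrizable or $\sigma$-compact.
\end{claim}
\begin{proof}
Suppose that it is neither. Some open subgroup contains no open member of $\mathcal N$. Passing to this subgroup, we assume that $X$ is the union of an increasing sequence of closed non-open subgroups $L_k$. Take a null sequence $\Sigma_k$ outside $L_k$. Only finitely many of its terms lie in any one coset of $L_k$.

By Proposition \ref{p:network}(iii) there are non-compact closed subgroups $M_k\to0$. We may assume that they have finite exponent, for otherwise some null sequence would generate a compact torsion group of infinite exponent, contrary to the Baire theorem. Choose open subgroups $U_k$ such that $M_k$ has infinite image in $X/U_k$.

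We define elements $z_i$ and characters $f_i,g_i$ by recursion along an enumeration of the pairs $i=(k,m)\in\N^2$. Let $F$ be the finite subgroup generated by the earlier $z_j$, and let $V$ be the intersection of the kernels of the earlier characters. Then $V$ is open, and $V\cap M_k$ has finite index in $M_k$. Choose $a_i\in(V\cap M_k)\setminus(U_k+F)$. Next choose a term $b_i\in V\cap U_k$ of $\Sigma_k$, of index at least $m$, such that $z_i=a_i+b_i\notin L_k+F$. Note that also $z_i\notin U_k+F$. Take characters with
$$
f_i(L_k+F)=g_i(U_k+F)=0,\qquad f_i(z_i)=g_i(z_i)=1/p.
$$
Then $f_i(z_j)=g_i(z_j)$ for all $i$ and $j$, and the $z_i$ accumulate at $0$. This contradicts Claim \ref{c:basic}(ii) for the maps $(f_{(k,m)})_m$ and $(g_{(k,m)})_m$ into $\T^\N$.
\end{proof}

\section{Proof of Theorem \ref{t:self}}

\begin{claim}
\label{c:suff}
A cosmic pro-Lie group $G$ satisfying (ii) is strongly reflexive.
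\end{claim}
\begin{proof}
Let $H/L$ be a countable section. We show that $L$ is open in $H$. We may assume that $G=O$. The map $G\to G/K$ is closed, and $L$ has finite index in $L+(H\cap K)$ by Proposition \ref{p:cosmic}(iii). So we may also assume that $K=0$. Thus $G=\R^n\times A\times F$, where $A=\prod_i\Z(p_i^\infty)$ and $F=\bigoplus_j\Z_{q_j}$.

By Fact \ref{f:Lie}, $H=H_0\times H'$ with $H'$ prodiscrete. We have $H_0\subseteq L$ by connectedness, and an open subgroup of $H'$ projects trivially to $\R^n$. So we may assume that $H$ lies in the periodic group $A\times F$.

The projection $M$ of $H$ to $F$ is a submodule. Each finite subsum of $F$ is a Noetherian module, so it meets $M$ in a finitely generated, and hence compact, submodule. By Fact \ref{f:dual}(iii), $M$ is closed in $F$ and is a $k_\omega$-group. Each $M^{(p)}$ is a free $\Z_p$-module, since $\Z_p$ is a principal ideal domain. Lifting a basis of each $M^{(p)}$ to $H^{(p)}$, we get a module map $M\to H$ that splits the projection. It is continuous on finitely generated submodules, and therefore continuous. Hence $H\cong(H\cap A)\times M$. Both factors are $k$-spaces, so $L$ meets each of them in an open subgroup by Proposition \ref{p:cosmic}(iii).
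\end{proof}

\begin{claim}
If a cosmic pro-Lie group $G$ satisfies (ii), then $\du G$ is a cosmic pro-Lie group satisfying (ii).
\end{claim}
\begin{proof}
The subgroup $O^\perp$ is compact and metrizable, and $K^\perp$ is open and has countable index. By Claim \ref{c:suff}, Theorem \ref{t:main} and Fact \ref{f:dual}(iii), the group $K^\perp/O^\perp\cong\du{O/K}$ has the required form. It follows that $\du G$ is complete. Countably many characters of $\du G$ separate the points of $O^\perp$. Together with the quotient map, which is perfect, they embed $K^\perp$ in $(K^\perp/O^\perp)\times\T^\N$. So $\du G$ is cosmic.

A compact subset of $G$ lies in $E+C$, where $E$ is a finitely generated subgroup and $C\subseteq O$ is compact. There is a locally compact subgroup $B\subseteq O$ containing $C$ and $E\cap O$, namely the preimage of the product of $\R^n$ and a suitable compact group. Then $B$ is open in $B+E$, so $B+E$ is locally compact too. Therefore $\du G$ embeds in a product of locally compact groups, and these are pro-Lie. Being complete, $\du G$ is pro-Lie.
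\end{proof}

Condition (ii) is preserved by finite products, so these two claims give (ii)$\Rightarrow$(i) and the last sentence of the theorem.

Now assume (i). Then $G$ satisfies the conditions of Theorem \ref{t:main}. Hence $X\times\du X$ is a section of $G\times\du G$ for every section $X$ of $G$. By Fact \ref{f:dual}(i),
\begin{equation}
\label{e:cont}
\alpha_H\text{ is continuous for every closed subgroup }H\text{ of }X\times\du X.
\end{equation}

\begin{claim}
$\Z^\N$ is not a section of $G$.
\end{claim}
\begin{proof}
Let $\theta\in\T$ have infinite order. The closed subgroup
$$
H=\{(n,t)\in\Z^\N\times\T^{(\N)}:t_k=n_k\theta\text{ for all }k\}
$$
is countable and non-discrete, and its compact subsets are finite by Fact \ref{f:dual}(iii). By Claim \ref{c:polar} with $L=0$, the map $\alpha_H$ is discontinuous. Now use \eqref{e:cont}.
\end{proof}

Consequently the vector factor in Fact \ref{f:Lie} is finite-dimensional, and by \eqref{e:split} the subgroup $X=P(0)$ of the admissible group $G/G_0$ is open. It suffices to prove (ii) for the periodic admissible group $X$.

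The annihilators of compact subgroups of $X$ form a base at $0$ in $\du X$. So $\du X$ is a reflexive periodic linear group. It is also cosmic. To see this, fix a countable dense set $S\subseteq X$. Given $\chi\in\du X$ and a compact subgroup $C\subseteq X$, Proposition \ref{p:network} gives $C\subseteq E+N$ with $E\subseteq S$ finite, $N\in\mathcal N$ and $N\subseteq\ker\chi$. The set $\{\psi\in N^\perp:\psi\restriction_E=\chi\restriction_E\}$ contains $\chi$ and lies in $\chi+C^\perp$. There are only countably many such sets, because characters of $X$ take values in $\Q/\Z$.

Recall that a group is {\em Artinian\/} if its subgroups satisfy the descending chain condition; equivalently, it is a finite direct sum of finite groups and groups $\Z(p^\infty)$. Call a subgroup of a linear group {\em small\/} if its image in every discrete quotient is Artinian.

\begin{claim}
\label{c:small}
Let $Y$ be $X$ or $\du X$, and let $M_k\to0$ be subgroups of $Y$. Then some $M_k$ is small.
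\end{claim}
\begin{proof}
Otherwise choose open subgroups $U_k$ such that $M_k$ has non-Artinian image in the countable group $Y/U_k$, and enumerate each $Y/U_k$. We define $a_i\in Y$ and characters $\chi_i$ with Artinian range by recursion along an enumeration of the pairs $i=(k,m)\in\N^2$.

Let $V$ be the intersection of the kernels of the earlier characters. Since $Y/V$ is Artinian, $M_k\cap V$ has infinite image in $Y/U_k$. Let $E$ be generated by the earlier $a_j$ and by representatives of the first $m$ cosets of $U_k$. Its image in $Y/U_k$ is finite, so we can choose $a_i\in(M_k\cap V)\setminus(U_k+E)$. Take a character $\chi_i$ with values in some $\Z(p^\infty)$ such that $\chi_i(U_k+E)=0$ and $\|\chi_i(a_i)\|\ge1/3$.

Then $\chi_i(a_j)=0$ for $i\ne j$, and $\chi_{(k,m)}\to0$ as $m\to\infty$ for each $k$. Hence the points $(a_i,\chi_i)$ accumulate at $0$ and belong to the closed subgroup
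$$
H=\{(y,\chi)\in Y\times\du Y:\chi_i(y)=\chi(a_i)\text{ for all }i\}.
$$
The characters $\varphi_i(y,\chi)=\chi_i(y)=\chi(a_i)$ of $H$ are therefore not equicontinuous. However, almost all of them vanish on any given compact subset of $H$. For large $k$ this follows from the second formula, since compact subsets of $\du Y$ are equicontinuous. For each of the remaining $k$ it follows from the first formula. So $\{\varphi_i\}\cup\{0\}$ is compact in $\du H$, contrary to \eqref{e:cont}.
\end{proof}

\begin{claim}
$X$ satisfies (ii).
\end{claim}
\begin{proof}
Finitely many small subgroups and finitely many elements generate a small closed subgroup. By Claim \ref{c:small} and Proposition \ref{p:network}(iii), $X$ is therefore the union of an increasing sequence of small closed subgroups $W_k$. Proposition \ref{p:network}(i) gives $W_k^\perp\to0$. By Claim \ref{c:small} again, some $W=W_k$ has a small annihilator.

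Let $Q$ be either $X/W$ or $\du W\cong\du X/W^\perp$. By Theorem \ref{t:main}, $Q$ is a reflexive cosmic group whose dual is $W^\perp$ or $W$, respectively. This dual is linear and its discrete quotients are Artinian. Hence every compact subset of $Q$ lies in a compact subgroup, and every compact subgroup has an Artinian dual. So each compact subgroup of $Q$ is a finite product of finite groups and groups $\Z_p$, and its closed subgroups satisfy the ascending chain condition. In particular, $Q$ is a module over $\prod_p\Z_p$ and is the sum of its primary components.

The group $Q$ is $\sigma$-compact. Otherwise choose $y_\beta$ $(\beta<\omega_1)$ outside all closed subgroups generated by finitely many earlier terms. By Proposition \ref{p:cosmic}(i), some sequence of these elements with increasing indices converges. It lies in a compact subgroup and violates the ascending chain condition there. Thus $Q$ is a $k_\omega$-group by Claim \ref{c:komega}.

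Choose a maximal $\Z_p$-independent subset of each $Q^{(p)}$, and let $F$ be the submodule generated by these countably many elements. It meets every compact subgroup of $Q$ in a submodule with torsion quotient, that is, in an open subgroup. So $F$ is open in $Q$, and its compact subsets lie in finite subsums. Being a $k$-space, $F$ is topologically a countable direct sum of groups $\Z_p$, by Fact \ref{f:dual}(iii).

For $Q=\du W$, the annihilator $K$ of $F$ in $W$ is compact, and $W/K\cong\du F$ is a countable product of groups $\Z(p^\infty)$. For $Q=X/W$, lift the basis of $F$ to primary elements of $X$. The resulting module map $F\to X$ is continuous on finite subsums, and so is continuous. The preimage $O$ of $F$ in $X$ is then an open subgroup topologically isomorphic to $W\times F$. Hence $O/K\cong(W/K)\times F$ has the required form.
\end{proof}

\end{document}
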